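\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\ell^2(\mathbb N_0)}
\newcommand{\fall}[2]{#1^{\underline{#2}}}
\newcommand{\odd}{\mathrm{odd}}
\title[Hyponormality of generalized Ces\`aro matrices]{A short proof of hyponormality for generalized Ces\`aro matrices of all positive integer orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma recently showed, with computer assistance, that the generalized Ces\`aro matrix of integer order $m\ge1$ and parameter $\alpha>-1$ is hyponormal exactly when $\alpha\ge0$. We give a short proof by hand that treats all orders at once. The self-commutator is governed by a positive diagonal operator and $m$ rank-one terms. We sum the negative terms before estimating them. Their sum is dominated by a kernel that has a closed form, and this kernel is bounded entrywise by a weighted Hilbert matrix. Hilbert's inequality then gives the theorem, and improves the constant in Ma's weighted lower bound from $1/36$ to $1/3$.
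\end{abstract}
\maketitle

\section{Introduction and main result}
Let $(a)_k=a(a+1)\cdots(a+k-1)$ and $\fall{a}{k}=a(a-1)\cdots(a-k+1)$, both equal to $1$ when $k=0$. The generalized Ces\`aro matrix of integer order $m\ge1$ and real parameter $\alpha>-1$ is given by
\begin{equation}\label{eq:matrix}
 (M_{\alpha,m})_{nj}=
 \begin{cases}
 \displaystyle\frac{m(n-j+1)_{m-1}}{(n+\alpha+1)_m},&0\le j\le n,\\[4pt]
 0,&j>n.
 \end{cases}
\end{equation}
The question is when $M=M_{\alpha,m}$ is hyponormal on $\HH$, that is, when $M^*M-MM^*\ge0$.

Brown, Halmos and Shields \cite{BHS} proved this for the classical matrix $M_{0,1}$. Rhaly proved it for $m=2$ and $\alpha\in\{0\}\cup[1,\infty)$, conjecturing the same for $0<\alpha<1$ \cite[Conjecture 3.2]{R2}, and for $m=3$ and $\alpha\in\{0,1\}\cup[2,\infty)$ \cite[Corollary 2.4]{R3}. Ma \cite{Ma} settled all orders and parameters. That proof uses an analytic estimate for $m\ge32768$ and two families of computer-checked certificates for smaller $m$.

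When $\alpha=0$ the operator is even subnormal, by Sharma's theorem on Hausdorff operators; see the update in \cite{R1}. This route is closed in general, because $M_{\alpha,1}$ is not subnormal for noninteger $\alpha>0$; see \cite{RT}.

Put
\begin{equation}\label{eq:R}
 h_n=(n+\alpha+1)_m\quad(n\in\ZZ),\qquad
 \rho_n=1-\frac{h_n}{h_{n+m}}\quad(n\ge0),\qquad
 R_{\alpha,m}=\diag(\rho_n)_{n\ge0}.
\end{equation}
Then $0<\rho_n<1$ for every $n\ge0$.

\begin{theorem}\label{thm:main}
Let $m\ge1$ be an integer and let $\alpha>-1$. The operator $M_{\alpha,m}$ is bounded on $\HH$, and it is hyponormal if and only if $\alpha\ge0$. Moreover, for $\alpha\ge0$,
\begin{equation}\label{eq:main}
 M_{\alpha,m}^*M_{\alpha,m}-M_{\alpha,m}M_{\alpha,m}^*
 \ge\frac13M_{\alpha,m}^*R_{\alpha,m}M_{\alpha,m}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{Ma}, with $1/3$ in place of $1/36$.

The proof has two steps. Section~\ref{sec:defect} gives a shorter derivation of Ma's decomposition of the self-commutator, from one commutation identity and one orthogonality relation. Section~\ref{sec:negative} contains the new idea. In \cite{Ma} each negative rank-one term is estimated separately and the bounds are added. Here we add the terms first, using a Christoffel--Darboux type formula, and then apply Hilbert's inequality once. This replaces all the scalar estimates and computations in Sections 4--6 of \cite{Ma}.

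Besides the decomposition, several ideas are taken from \cite{Ma}: the use of the inverse matrix $L$, the positive-coefficient form of the polynomials $p_r$, the comparison \eqref{eq:compare} with $\alpha=0$, the passage from $\alpha$ to $\alpha+1$, and the test vectors for $\alpha<0$. All of these are proved below. We quote only the inequalities of Hardy and Hilbert \cite[Theorems 326 and 315]{HLP}: for $a_n\ge0$,
\[
 \sum_{n\ge0}\Bigl(\frac{a_0+\dots+a_n}{n+1}\Bigr)^2\le4\sum_{n\ge0}a_n^2,
 \qquad
 \sum_{n,j\ge0}\frac{a_na_j}{n+j+2}\le\pi\sum_{n\ge0}a_n^2 .
\]

We usually write $M$ and $R$ without subscripts. Sequences on $\mathbb N_0$ are extended by zero to $\ZZ$, products of sequences are pointwise, and $c_{00}$ is the space of finitely supported sequences on $\mathbb N_0$. We use $\Delta y_n=y_{n+1}-y_n$ and $\nabla y_n=y_n-y_{n-1}$, so the transpose of $\nabla$ is $-\Delta$. Finally, $vv^*$ is the operator $x\mapsto\langle x,v\rangle v$.

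\section{Difference identities and the defect decomposition}\label{sec:defect}
\subsection{Boundedness and the inverse matrix}
For $j\le n$ we have $(n-j+1)_{m-1}\le(n+\alpha+2)_{m-1}$. Hence $0\le M_{nj}\le m/(n+\alpha+1)$, and $M$ is bounded by Hardy's inequality.

For $j\le n$ we can also write $M_{nj}=m!\binom{n-j+m-1}{m-1}/h_n$, and these binomial coefficients are the Taylor coefficients of $(1-z)^{-m}$. As a lower triangular matrix, $M$ therefore has the two-sided inverse
\begin{equation}\label{eq:L}
 Lx=\frac1{m!}\nabla^m(hx).
\end{equation}
The matrices $L$, $L^*$ and $M^*$ map $c_{00}$ into itself. The subspace $L(c_{00})$ is dense: any $y\in\HH$ orthogonal to it satisfies $\Delta^my_n=0$ for $n\ge0$, so it is a square-summable polynomial sequence and must vanish.

\subsection{A commutation identity}
Let $w_n=h_nh_{n+m}=(n+\alpha+1)_{2m}$.

\begin{lemma}\label{lem:commute}
Every sequence $y$ on $\ZZ$ satisfies $h\,\Delta^m\nabla^m(hy)=\nabla^m(w\,\Delta^my)$.
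\end{lemma}
\begin{proof}
At a given $n$, both sides involve only finitely many values of $y$, and these can be interpolated by a polynomial. So it is enough to take $y_n=(\xi+m)_k$, where $\xi=n+\alpha+1$ and $k\ge0$. Both sides vanish if $k<m$. If $k\ge m$, the rules $\nabla(\xi)_i=i(\xi)_{i-1}$ and $\Delta(\xi)_i=i(\xi+1)_{i-1}$ give
\[
 hy=(\xi)_{k+m},\qquad w\,\Delta^my=\fall{k}{m}(\xi)_{k+m},
\]
and show that both sides equal $\fall{(k+m)}{m}\,\fall{k}{m}\,(\xi)_k$.
\end{proof}

\subsection{Orthogonal polynomials}
For $0\le r<m$ let $d=m-1-r$, and define
\begin{align}
 p_r(n)=p_r(n;\alpha)&=\sum_{k=0}^d\binom dk\binom{m+r}k(r+1-\alpha)_{d-k}\,\fall{(n+m)}{k},\label{eq:p}\\
 \lambda_r&=(2r+1)(\alpha-r)_{2r+1}=(2r+1)\,\alpha\prod_{i=1}^r(\alpha^2-i^2).\label{eq:lambda}
\end{align}
The polynomial $p_r$ has degree $d$ and leading coefficient $\binom{m+r}{d}$. It is a Hahn polynomial \cite[\S9.5]{KLS} with nonstandard parameters, and we check its orthogonality directly. For noninteger $\alpha$ and polynomials $f,g$ of degree less than $m$, put
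\[
 [f,g]=\sum_{n=-m}^\infty\frac{f(n)g(n)}{w_n}.
\]
The series converges absolutely, but the weights need not be positive.

\begin{lemma}\label{lem:orth}
If $\alpha$ is not an integer, then $[p_r,p_{r'}]=\delta_{rr'}/\lambda_r$ for $0\le r,r'<m$.
\end{lemma}
\begin{proof}
For noninteger $a$ and integers $k\ge0$, $N\ge k+2$, we have
\begin{equation}\label{eq:moment}
 \sum_{j\ge0}\frac{\fall{j}{k}}{(j+a)_N}=\frac{k!\,(N-k-2)!}{(N-1)!\,(a+k)_{N-k-1}}.
\end{equation}
Indeed, $(N-1)/(j+a)_N=1/(j+a)_{N-1}-1/(j+a+1)_{N-1}$, so the sum telescopes when $k=0$. When $k\ge1$, summation by parts replaces $(k,N,a)$ by $(k-1,N-1,a+1)$ and produces the factor $k/(N-1)$.

For $0\le\ell\le d$ take the monic polynomial $\psi_\ell(n)=(n+\alpha+1+2m-\ell)_\ell$. Then $\psi_\ell(n)/w_n=1/(j+a)_N$, with $j=n+m$, $a=\alpha+1-m$ and $N=2m-\ell$. Since $a+d=\alpha-r$, we have $(r+1-\alpha)_{d-k}=(-1)^{d-k}(a+k)_{d-k}$. Thus \eqref{eq:moment} gives
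\[
 [p_r,\psi_\ell]=\frac{(m+r)!}{(2m-\ell-1)!\,(\alpha-r)_{m+r-\ell}}
 \sum_{k=0}^d(-1)^{d-k}\binom dk\frac{(2m-\ell-k-2)!}{(m+r-k)!}.
\]
The sum is the $d$th difference, at $k=0$, of the last quotient. For $\ell<d$ that quotient is a polynomial in $k$ of degree $d-1-\ell$, so the sum is zero. Hence $p_r$ is orthogonal to all polynomials of lower degree.

For $\ell=d$ the quotient is $1/(m+r-k)$, so the sum is $d!\,(2r)!/(m+r)!$. The factor in front is then $1/(\alpha-r)_{2r+1}$. Multiplying by the leading coefficient $(m+r)!/(d!\,(2r+1)!)$ gives $[p_r,p_r]=1/\lambda_r$.
\end{proof}

For $n\ge0$ let $v_r(n)=p_r(n)/h_{n+m}$. Then $v_r(n)=O(n^{-r-1})$, so $v_r\in\HH$. Up to the normalization of $v_r$, the next formula is that of \cite[Theorem 2.3]{Ma}. Its case $\alpha=0$ was conjectured in \cite{R1} and is credited in \cite{Ma} to Le and Rhaly.

\begin{theorem}[Defect decomposition]\label{thm:defect}
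For all $m\ge1$ and $\alpha>-1$,
\begin{equation}\label{eq:defect}
 M^*M-MM^*=M^*\Bigl(R+\sum_{r=0}^{m-1}\lambda_rv_rv_r^*\Bigr)M.
\end{equation}
\end{theorem}
\begin{proof}
Both sides are bounded real symmetric matrices. Since $L(c_{00})$ is dense and $MLx=x$, it suffices to prove, for real $x\in c_{00}$, that $b=M^*Lx\in c_{00}$ satisfies
\begin{equation}\label{eq:form}
 \|b\|^2=\sum_{n\ge0}(1-\rho_n)x_n^2-\sum_{r=0}^{m-1}\lambda_r\langle x,v_r\rangle^2 .
\end{equation}
For fixed $x$ both sides are continuous in $\alpha$, so we may assume that $\alpha$ is not an integer.

Set $y=Mb/m!$ and $u=(-\Delta)^my$. Then $\nabla^m(hy)=b$, and $u_n=0$ for $n<-m$. The relation $L^*b=Lx$ says that $h(-\Delta)^mb=\nabla^m(hx)$ at every $n\ge0$. By Lemma~\ref{lem:commute}, $\nabla^m(wu-hx)$ vanishes at every $n\ge0$. So there is a polynomial $q$ of degree less than $m$ with
\begin{equation}\label{eq:u}
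 u_n=\frac{h_nx_n+q(n)}{w_n}\qquad(n\ge-m).
\end{equation}

To identify $q$, note from \eqref{eq:matrix} that $y_n$ agrees for large $n$ with a rational function vanishing at infinity. Hence $\Delta^ky_n=O(n^{-k-1})$ for each $k$. Sum $u_np_r(n)$ over $n\le N$ by parts $m$ times. Since $\deg p_r<m$, only boundary terms remain, and they are $O(1/N)$. With \eqref{eq:u} this gives
\[
 0=\sum_{n\ge-m}u_np_r(n)=\langle x,v_r\rangle+[q,p_r].
\]
Lemma~\ref{lem:orth} now yields $q=-\sum_r\lambda_r\langle x,v_r\rangle p_r$. Finally,
\[
 \|b\|^2=\langle Lx,Mb\rangle=\langle\nabla^m(hx),y\rangle
 =\sum_{n\ge0}h_nx_nu_n
 =\sum_{n\ge0}\frac{h_nx_n^2+x_nq(n)}{h_{n+m}},
\]
where all sums are finite. Substituting the formula for $q$ proves \eqref{eq:form}.
\end{proof}

\section{The negative directions and Hilbert's inequality}\label{sec:negative}
When $0\le\alpha\le1$, formula \eqref{eq:lambda} shows that $\lambda_r\ge0$ for even $r$ and $\lambda_r\le0$ for odd $r$. We must therefore bound the sum of the odd terms in \eqref{eq:defect}.

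It is convenient to center the variable. Put $\tau_k=k-\frac12$, $t_n=n+m+\frac12$, and
\[
 H(t)=\prod_{k=1}^m(t-\tau_k),\qquad D(t)=\prod_{k=1}^m(t+\tau_k),\qquad G=D-H.
\]
Then $H(-t)=(-1)^mD(t)$, and
\[
 h_n=H(t_n+\alpha),\qquad h_{n+m}=D(t_n+\alpha).
\]
Also put
\[
 P_r(t)=p_r(t-m-\tfrac12;0),\qquad\kappa_r=(2r+1)(r!)^2 .
\]
These objects do not depend on $\alpha$, apart from $h_n$ itself.

\subsection{Two closed sums}
The right sides below are classical kernels. The first is the Bezoutian of $H$ and $D$. The second, divided by $D(s)D(t)$, is the Pick kernel of the Blaschke product $H/D$ in the right half-plane.

\begin{lemma}\label{lem:CD}
The following polynomial identities hold:
\begin{align}
 \sum_{r=0}^{m-1}(-1)^r\kappa_rP_r(s)P_r(t)&=\frac{H(s)D(t)-D(s)H(t)}{s-t},\label{eq:CD1}\\
 \sum_{r=0}^{m-1}\kappa_rP_r(s)P_r(t)&=\frac{D(s)D(t)-H(s)H(t)}{s+t}.\label{eq:CD2}
\end{align}
\end{lemma}
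\begin{proof}
Multiply the relation in Lemma~\ref{lem:orth} by $\alpha$ and let $\alpha\downarrow0$. The part of the series with $n\ge0$ stays bounded, so it contributes nothing to the limit. The remaining points $t_{-m},\dots,t_{-1}$ are the simple zeros $\tau_1,\dots,\tau_m$ of $H$. Therefore
\[
 \sum_{k=1}^m\frac{P_r(\tau_k)P_{r'}(\tau_k)}{H'(\tau_k)D(\tau_k)}=\frac{(-1)^r}{\kappa_r}\,\delta_{rr'} .
\]
This is an identity between invertible $m\times m$ matrices. Inverting it gives
\[
 \sum_{r=0}^{m-1}(-1)^r\kappa_rP_r(\tau_k)P_r(\tau_l)=H'(\tau_k)D(\tau_k)\,\delta_{kl}.
\]
So the two sides of \eqref{eq:CD1} agree at all points $(\tau_k,\tau_l)$. Both have degree less than $m$ in each variable, so they are equal.

The right side of \eqref{eq:CD1} is unchanged by $(s,t)\mapsto(-s,-t)$. Hence
\[
 \sum_{r=0}^{m-1}(-1)^r\kappa_r\bigl(P_r(s)P_r(t)-P_r(-s)P_r(-t)\bigr)=0.
\]
The coefficient of $s^{m-1}$ shows that $P_0(-t)=(-1)^{m-1}P_0(t)$. The term $r=0$ then drops out, and repeating the argument gives $P_r(-t)=(-1)^{m-1-r}P_r(t)$ for every $r$. Replacing $t$ by $-t$ in \eqref{eq:CD1} now gives \eqref{eq:CD2}.
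\end{proof}

\subsection{A bound for the odd terms}
\begin{lemma}\label{lem:kernel}
For $s,t>m-\frac12$,
\[
 K(s,t):=\sum_{r\ \odd}\kappa_rP_r(s)P_r(t)\le\frac{G(s)G(t)}{2(s+t)}.
\]
\end{lemma}
\begin{proof}
By continuity we may take $s\ne t$. Subtract \eqref{eq:CD1} from \eqref{eq:CD2}, multiply by $s+t$, and substitute $D=G+H$. With $\varphi(t)=tG(t)/H(t)$, the result is
\begin{align*}
 2(s+t)K(s,t)-G(s)G(t)
 &=G(s)H(t)+H(s)G(t)-\frac{s+t}{s-t}\bigl(H(s)G(t)-G(s)H(t)\bigr)\\
 &=2H(s)H(t)\,\frac{\varphi(s)-\varphi(t)}{s-t}.
\end{align*}
On $t>m-\frac12$ we have $H(t)>0$, and
\[
 \varphi(t)=t\Bigl(\prod_{k=1}^m\frac{1+\tau_k/t}{1-\tau_k/t}-1\Bigr)
\]
is a convergent power series in $1/t$ with positive coefficients. Thus $\varphi$ is decreasing, and the difference quotient is negative.
\end{proof}

\begin{proposition}\label{prop:odd}
If $0\le\alpha\le1$, then
\[
 \sum_{r\ \odd}|\lambda_r|\,v_rv_r^*\le\frac\pi2\,\alpha(1-\alpha^2)\,R^2 .
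\]
\end{proposition}
\begin{proof}
Let $r\ge1$ and $n\ge0$. Each summand in \eqref{eq:p} is nonnegative and nonincreasing in $\alpha\in[0,1]$. Together with \eqref{eq:lambda}, this gives
\begin{equation}\label{eq:compare}
 0\le p_r(n;\alpha)\le P_r(t_n),\qquad|\lambda_r|\le\alpha(1-\alpha^2)\kappa_r .
\end{equation}
The polynomial $G$ has nonnegative coefficients, so $0\le G(t_n)\le G(t_n+\alpha)=\rho_nh_{n+m}$. For $x\in\HH$, these bounds and Lemma~\ref{lem:kernel} yield
\begin{align*}
 \sum_{r\ \odd}|\lambda_r|\,|\langle x,v_r\rangle|^2
 &\le\alpha(1-\alpha^2)\sum_{n,j\ge0}\frac{|x_n|\,|x_j|}{h_{n+m}h_{j+m}}K(t_n,t_j)\\
 &\le\frac{\alpha(1-\alpha^2)}2\sum_{n,j\ge0}\frac{\rho_n|x_n|\,\rho_j|x_j|}{n+j+2m+1}.
\end{align*}
By Hilbert's inequality, the last double sum is at most $\pi\|Rx\|^2$.
\end{proof}

\section{End of the proof and the range \texorpdfstring{$-1<\alpha<0$}{-1<alpha<0}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
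We have already seen that $M$ is bounded. Suppose first that $0\le\alpha\le1$. Then
\[
 \frac\pi2\,\alpha(1-\alpha^2)\le\frac{\pi}{3\sqrt3}<\frac23,\qquad R^2\le R.
\]
Drop the even terms in \eqref{eq:defect}, which are nonnegative, and apply Proposition~\ref{prop:odd} to the odd terms. This proves \eqref{eq:main} for $0\le\alpha\le1$.

Next we show that \eqref{eq:main} passes from $\alpha$ to $\alpha+1$. Keep $m$ fixed and omit it from the notation. If $S$ is the unilateral shift, then \eqref{eq:matrix} and \eqref{eq:R} give $M_\alpha S=SM_{\alpha+1}$ and $S^*R_\alpha S=R_{\alpha+1}$. Assuming \eqref{eq:main} for $\alpha$, we get
\begin{align*}
 M_{\alpha+1}M_{\alpha+1}^*
 &=S^*M_\alpha SS^*M_\alpha^*S\le S^*M_\alpha M_\alpha^*S\\
 &\le S^*M_\alpha^*\bigl(I-\tfrac13R_\alpha\bigr)M_\alpha S
 =M_{\alpha+1}^*\bigl(I-\tfrac13R_{\alpha+1}\bigr)M_{\alpha+1}.
\end{align*}
Hence \eqref{eq:main}, and with it hyponormality, holds for all $\alpha\ge0$.

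Finally let $-1<\alpha<0$, so that $\lambda_0=\alpha$ is negative. As $n\to\infty$,
\[
 \rho_n=O(n^{-1}),\qquad v_0(n)=\frac mn+O(n^{-2}),\qquad v_r(n)=O(n^{-2})\quad(r\ge1).
\]
Let $x$ be the indicator sequence of $\{0,\dots,N\}$. Since $MLx=x$, formula \eqref{eq:defect} gives
\[
 \bigl\langle(M^*M-MM^*)Lx,Lx\bigr\rangle=\alpha m^2(\log N)^2+O(\log N).
\]
This is negative for large $N$, so $M$ is not hyponormal.
\end{proof}

\begin{remark}
The shift argument works equally well if we keep the full bound of Proposition~\ref{prop:odd}. If $\alpha\ge0$ has fractional part $\theta$, it gives
\[
 M^*M-MM^*\ge M^*\Bigl(R-\frac\pi2\,\theta(1-\theta^2)R^2\Bigr)M.
\]
In particular, the constant $1/3$ in \eqref{eq:main} can be raised to $1-\pi/(3\sqrt3)=0.395\ldots$. We do not claim that this is the best constant.
\end{remark}

\begin{thebibliography}{9}
\bibitem{BHS} A. Brown, P. R. Halmos and A. L. Shields, \emph{Ces\`aro operators}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 125--137.

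\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric orthogonal polynomials and their $q$-analogues}, Springer, 2010.

\bibitem{Ma} Y. Ma, \emph{Hyponormality of generalized Ces\`aro matrices of every positive integer order}, arXiv:2610.00193 (2026).

\bibitem{R2} H. C. Rhaly Jr., \emph{Supraposinormality and hyponormality for the generalized Ces\`aro matrices of order two}, arXiv:1602.01408 (2016).

\bibitem{R1} H. C. Rhaly Jr., \emph{A conjecture on hyponormality for the Ces\`aro matrix of positive integer order}, arXiv:1701.00425 (2017).

\bibitem{R3} H. C. Rhaly Jr., \emph{The generalized Ces\`aro matrices of order three are supraposinormal on $\ell^2$}, arXiv:1903.07896 (2019).

\bibitem{RT} B. E. Rhoades and D. Trutt, \emph{Cesaro-like operators}, Sarajevo J. Math. \textbf{15} (2019), no.~2, 283--289.
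\end{thebibliography}
\end{document}
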